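\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\M}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\fosc}[1]{\vDash^{\forall}_{#1}}
\newcommand{\All}{(\forall x)}
\newcommand{\Exi}{(\exists x)}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\f}{\varphi}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Undecidable one-variable fragments of first-order logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite algebra with a lattice reduct defines a finitely-valued propositional logic, and the variety that it generates defines the least first-order extension of this logic. It is proved here that consequence in the one-variable fragment of such an extension can be undecidable. This happens for a three-element chain with two monotone connectives, for every finite simple lattice with more than two elements, and for every finitely generated variety of modular lattices that is not distributive. In each case the problem is $\Sigma^0_1$-complete, and it remains undecidable if only complete algebras are allowed. The proof extracts a tiling from the way in which pairs of individuals interact, and uses a new functional representation theorem to build complete countermodels. As an application, a finitely axiomatized, locally finite extension of $\mathrm{FL_{ew}}$ is shown to have an undecidable set of one-variable theorems.
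\end{abstract}

\maketitle

\section{Introduction}

A standard reason for studying one-variable fragments is that they keep some quantification while avoiding the undecidability of full first-order logic. The fragments of classical and intuitionistic logic are the decidable modal logics $\mathrm{S5}$ and $\mathrm{MIPC}$, and decidability is also known for G\"odel logic, for {\L}ukasiewicz logic, and for many modal logics (see, e.g.,~\cite{CMRT22,Rut59,GKWZ03,SS20}). Undecidability results typically require something more: a second variable~\cite{KKZ05}, equality or counting~\cite{HK15,KSW26}, or a propositional base that is already undecidable, such as the logic of all modular lattices~\cite{Fre80}.

Cintula, Metcalfe, and Tokuda~\cite{CMT24} (see also~\cite{Tok24}) developed a general theory of these fragments. They associate a one-variable consequence relation $\fosc{\cls{K}}$ with each class $\cls{K}$ of algebras that have a lattice reduct. Extending a theorem of Bezhanishvili and Harding~\cite{BH02}, they show that $\fosc{\cls{V}}$ is axiomatized by a few $\mathrm{S5}$-like equations whenever $\cls{V}$ is a variety with the superamalgamation property, and they pose the challenge of describing $\fosc{\cls{K}}$ in the remaining cases. The varieties generated by a single finite algebra would seem to be the easiest of these. Their free algebras are finite, and their propositional logics are decided by truth tables.

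We prove that $\fosc{\cls{V}}$ is undecidable for a large family of such varieties. The family includes the variety generated by the five-element lattice $\alg{M}_3$, and one generated by a three-element chain. Hence, in these cases, no answer to the challenge can supply a decision procedure, and no finite axiomatization can have the finite model property. To our knowledge, no finitely generated variety with an undecidable one-variable logic was known before. Note that the result concerns the variety. If truth values are taken only in the generating algebra, then one-variable consequence is trivially decidable.

In Section~\ref{s:family}, we recall the semantics and state the main theorem, which gives a criterion for undecidability that is easily checked on a finite algebra. In Section~\ref{s:functional}, we prove a functional representation theorem that produces structures over complete algebras without any amalgamation assumption on the variety. Completeness requires a separate argument, since even a distributive lattice need not embed regularly into a complete distributive lattice~\cite{Cra62}. In Section~\ref{s:encoding}, we assign a finite theory to each set of tiles and use the representation theorem to turn tilings into models.

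In Section~\ref{s:grid}, we recover a tiling from an arbitrary non-trivial model. It is familiar from products of modal logics that commuting relations give rise to grids~\cite{GKWZ03}. Here there are no such relations in the language, and the commutation is supplied by the quantifiers. If $\Exi\alpha\le\All\beta$ fails, then a single homomorphism into a finite algebra separates an instance of $\alpha$ from an instance of $\beta$. We let the two individuals involved mark a row and a column, so that the homomorphism becomes the missing corner of a square. In Section~\ref{s:applications}, we apply the theorem to lattice logics and to a substructural logic, and in Section~\ref{s:concluding}, we list the cases that remain open.

\section{A family of undecidable logics}\label{s:family}

We follow the terminology of~\cite{CMT24}, and refer to~\cite{BS81} for universal algebra. Fix a finite algebraic signature $\lang$ containing $\land$ and $\lor$. An \emph{$\lang$-lattice} is an $\lang$-algebra whose $\{\land,\lor\}$-reduct is a lattice. The set $\Fm$ of \emph{one-variable formulas} is built from atoms $P(x)$, for countably many unary predicates $P$, using the connectives of $\lang$ and the quantifiers $\All$ and $\Exi$. We usually write $P$ for $P(x)$. A \emph{sentence} is a formula in which $x$ is not free, an \emph{equation} is a pair of formulas $\alpha\approx\beta$, and $\alpha\le\beta$ abbreviates $\alpha\land\beta\approx\alpha$.

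Let $\alg{B}$ be an $\lang$-lattice. A \emph{$\alg{B}$-structure} $\M$ consists of a non-empty set $S$ and a map $\|P\|\colon S\to B$ for each predicate $P$. The values $\|\alpha\|\colon S\to B$ of other formulas are computed pointwise for the connectives, and by
\[
\|\All\alpha\|(u)=\bigwedge_{v\in S}\|\alpha\|(v),\qquad \|\Exi\alpha\|(u)=\bigvee_{v\in S}\|\alpha\|(v).
\]
All these meets and joins are required to exist. We write $\M\models\alpha\approx\beta$ if $\|\alpha\|=\|\beta\|$. For a class $\cls{K}$ of $\lang$-lattices, $T\fosc{\cls{K}}\alpha\approx\beta$ means that every structure over a member of $\cls{K}$ that satisfies all equations in $T$ also satisfies $\alpha\approx\beta$. The \emph{decision problem for $\fosc{\cls{K}}$} asks, given a finite set $T$ and an equation, whether this is the case.

Let $\mathbb{V}(\alg{A})$ denote the variety generated by $\alg{A}$, and $\cls{K}^c$ the class of complete members of $\cls{K}$. We denote the least and greatest elements of a finite $\lang$-lattice $\alg{A}$ by $0$ and $1$, whether or not they are named in $\lang$. Let us say that $\alg{A}$ \emph{admits a shift} if its operations are order-preserving and it has an atom $a$ and a coatom $m$ such that $a\le m$ and
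\[
R=\{(b,c)\in A^2\mid b\le m\text{ or }a\le c\}
\]
is a subuniverse of $\alg{A}^2$.

\begin{example}\label{e:lattice}
Every finite lattice with more than two elements admits a shift. Just choose an atom $a$ below, and a coatom $m$ above, an element distinct from $0$ and $1$. The set $R$ is closed under $\land$ and $\lor$ because the elements below $m$ form an ideal and those above $a$ form a filter.
\end{example}

\begin{example}\label{e:three}
Let $\alg{C}_3$ be the chain $0<\frac12<1$ with the operations $b\mapsto\min(1,b+\frac12)$ and $b\mapsto\max(0,b-\frac12)$. For $a=m=\frac12$, the set $R$ contains all pairs except $(1,0)$. The first operation omits the value $0$ and the second omits $1$, so $\alg{C}_3$ admits a shift. It is also simple, since a congruence that collapses one of the two covering pairs collapses the other.
\end{example}

\begin{example}\label{e:tense}
Let $\alg{T}_4$ be the lattice of subsets of a reflexive two-point time line $r<s$, with the operators ``always in the future'' and ``at some time in the past''. Both operators fix $\emptyset$, $\{s\}$, and $\{r,s\}$, and they send $\{r\}$ to $\emptyset$ and $\{r,s\}$, respectively. For $a=m=\{s\}$, the set $R$ consists of the pairs $(X,Y)$ such that $r\in X$ implies $s\in Y$, and both operators preserve it. Each of the two non-trivial proper lattice congruences is violated by one of the operators. So $\alg{T}_4$ is simple and admits a shift.
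\end{example}

A \emph{tile set} is a finite non-empty set $\mathcal{T}$ with binary relations $R_h$ and $R_v$. Let $e_1=(1,0)$ and $e_2=(0,1)$. We say that $\mathcal{T}$ \emph{tiles the plane} if there is a map $t\colon\Z^2\to\mathcal{T}$ with $t(z)\mathrel{R_h}t(z+e_1)$ and $t(z)\mathrel{R_v}t(z+e_2)$ for all $z$. By Berger's theorem~\cite{Ber66}, the tile sets that do not tile the plane form a $\Sigma^0_1$-complete set. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\alg{A}$ be a finite simple $\lang$-lattice that admits a shift, and let $\cls{V}$ be a variety of $\lang$-lattices that contains $\alg{A}$ and whose subdirectly irreducible members have at most $|A|$ elements. From a tile set $\mathcal{T}$, one can compute a finite set of equations $T$ and sentences $C_0,C_1$ such that
\begin{enumerate}
\item[(a)] if $\mathcal{T}$ tiles the plane, then $T\not\fosc{\mathbb{V}(\alg{A})^c}C_1\approx C_0$;
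\item[(b)] if $\mathcal{T}$ does not tile the plane, then $T\fosc{\cls{V}}C_1\approx C_0$.
\end{enumerate}
Hence the decision problem for $\fosc{\cls{K}}$ is $\Sigma^0_1$-hard whenever $\mathbb{V}(\alg{A})^c\subseteq\cls{K}\subseteq\cls{V}$, and it is $\Sigma^0_1$-complete for $\cls{K}=\cls{V}$.
\end{theorem}

By J\'onsson's lemma~\cite{Jon67}, the subdirectly irreducible members of $\mathbb{V}(\alg{A})$ are homomorphic images of subalgebras of $\alg{A}$. The theorem therefore always applies to $\cls{V}=\mathbb{V}(\alg{A})$.

The upper bound is routine. Structures over members of $\cls{V}$ can be axiomatized recursively in classical two-sorted logic, with a sort for individuals, a sort for truth values, and a function symbol for each $\|\alpha\|$. So finite consequence in $\fosc{\cls{V}}$ is recursively enumerable. Parts~(a) and~(b) are proved in Sections~\ref{s:encoding} and~\ref{s:grid}, respectively.

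Observe that the countermodel in~(a) is complete, and so interprets formulas in any number of variables, whereas~(b) assumes only that one-variable formulas have values. The theorem therefore applies equally to one-variable consequence in the full first-order logic over $\cls{V}$, defined as in~\cite{CN21}.

\section{A complete functional representation}\label{s:functional}

Let $\alg{A}$ be a finite $\lang$-lattice with order-preserving operations, and let $Z$ be a countable set. Suppose that $L_+$ and $L_-$ are subuniverses of $\alg{A}^Z$ that are closed under arbitrary meets and joins, and put $L_0=L_+\cap L_-$. For $X\in A^Z$, let $\up X$ be the least member of $L_-$ above $X$, and let $\dn X$ be the greatest member of $L_+$ below $X$. We assume that
\begin{equation}\label{eq:comm}
X\in L_+\quad\Longrightarrow\quad\up X\in L_+.
\end{equation}
It follows that $\dn Y\in L_-$ for each $Y\in L_-$. Indeed, $\up\dn Y$ is below $Y$ and belongs to $L_+$, so it equals $\dn Y$.

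The triples $k=(k_-,k_0,k_+)\in L_-\times L_0\times L_+$ satisfying $k_-\le k_0\le k_+$ form a subalgebra $\alg{E}$ of $(\alg{A}^Z)^3$. We equip it with the operations
\[
\Box k=(\dn k_-,\dn k_-,\dn k_-),\qquad\Diamond k=(\up k_+,\up k_+,\up k_+).
\]
The next theorem says that $\langle\alg{E},\Box,\Diamond\rangle$ is functional, in the sense of~\cite{CMT24}, over a complete algebra. Its proof relies on the interchange of limits along $\omega$ and $\omega_1$ that is familiar from the Tychonoff plank.

\begin{theorem}\label{t:functional}
There exist a complete $\alg{B}\in\mathbb{V}(\alg{A})$, a non-empty set $S$, and an embedding $k\mapsto(k^u)_{u\in S}$ of $\alg{E}$ into $\alg{B}^S$ such that for all $k\in E$ and $u\in S$,
\[
(\Box k)^u=\bigwedge_{v\in S}k^v\quad\text{and}\quad(\Diamond k)^u=\bigvee_{v\in S}k^v\quad\text{in }\alg{B}.
\]
\end{theorem}

\begin{proof}
Call a map $F\colon\omega\times\omega_1\to A^Z$ \emph{monotone} if it reverses the order in the first argument and preserves it in the second. For such a map, put
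\[
F(\infty,q)=\bigwedge_{p<\omega}F(p,q),\qquad F(p,\infty)=\bigvee_{q<\omega_1}F(p,q).
\]
Since $A$ is finite, these are eventual values at each $z\in Z$, and so their formation commutes with the operations of $\alg{A}$. Let $B$ be the set of monotone maps $F$ such that $F(\infty,q)\in L_-$ and $F(p,\infty)\in L_+$ for all $p$ and $q$. Then $B$ is the universe of a subalgebra $\alg{B}$ of $\alg{A}^{Z\times\omega\times\omega_1}$, and it contains the constant maps with a value in $L_0$.

To prove that $\alg{B}$ is complete, let $F$ be the pointwise join of a subset of $B$. Then $F$ is monotone and, since joins commute with each other, $F(p,\infty)\in L_+$ for all $p$. Define a monotone map
\begin{equation}\label{eq:join}
F'(p,q)=F(p,q)\lor\up F(\infty,q).
\end{equation}
Clearly $F'(\infty,q)=\up F(\infty,q)\in L_-$. As $\omega\times Z$ is countable, there is a single $q_0<\omega_1$ such that $F(p,q)=F(p,\infty)$ for all $p$ and all $q\ge q_0$. For these $q$, the element $F(\infty,q)$ equals $X=\bigwedge_pF(p,\infty)\in L_+$. Hence $F'(p,\infty)=F(p,\infty)\lor\up X$, which lies in $L_+$ by~\eqref{eq:comm}. So $F'\in B$. If $H\in B$ and $H\ge F$, then $H(\infty,q)$ is a member of $L_-$ above $F(\infty,q)$, and therefore $H(p,q)\ge H(\infty,q)\ge\up F(\infty,q)$. So $H\ge F'$, and $F'$ is the join of the given subset in $\alg{B}$.

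Now let $S$ be the disjoint union of $\omega$ and $\omega_1$. For $k\in E$, $n$ in the first summand, and $\xi$ in the second, define
\[
k^n(p,q)=\begin{cases}k_+&\text{if }p\le n,\\ k_0&\text{otherwise,}\end{cases}
\qquad
k^\xi(p,q)=\begin{cases}k_-&\text{if }q\le\xi,\\ k_0&\text{otherwise.}\end{cases}
\]
These maps belong to $B$, and $k\mapsto(k^u)_{u\in S}$ is an embedding. The pointwise join of the maps $k^v$ is constant with value $k_+$. By~\eqref{eq:join}, their join in $\alg{B}$ is constant with value $\up k_+$, and this is $(\Diamond k)^u$.

Finally, $(\Box k)^u$ is constant with value $\dn k_-$, so it is a lower bound of the maps $k^v$. If $H\in B$ is any lower bound, then $H(p,q)\le k_-$ for all $p,q$. Hence $H(p,\infty)$ is a member of $L_+$ below $k_-$, and $H(p,q)\le H(p,\infty)\le\dn k_-$.
\end{proof}

Any assignment of members of $E$ to the predicates extends to $\Fm$, by reading $\All$ as $\Box$ and $\Exi$ as $\Diamond$. By the theorem, there is a $\alg{B}$-structure that satisfies exactly those equations whose two sides receive the same value in $\alg{E}$.

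\section{An encoding of tilings}\label{s:encoding}

For this section and the next, fix $\alg{A}$, $\cls{V}$, and $\mathcal{T}$ as in Theorem~\ref{t:main}, with $a$ and $m$ witnessing that $\alg{A}$ admits a shift. Let $j$ be a minimal element of $\{b\in A\mid b\not\le m\}$, noting that $j$ is join-irreducible. Define $\nu\colon A\to A$ by
\[
\nu(b)=0\ \text{ if }b\le m,\qquad\nu(b)=a\ \text{ otherwise.}
\]
Then $\nu$ preserves all joins, $\nu\circ\nu$ is constantly $0$, and $R=\{(b,c)\mid\nu(b)\le c\}$.

By a \emph{graph} we mean a set $\Gamma$ of vertices, each with a \emph{sort} in $\Z_8^2$, together with directed \emph{horizontal} and \emph{vertical} edges, along which the sort increases by $e_1$ and $e_2$, respectively. A vertex is \emph{even} or \emph{odd} according to the sum of the coordinates of its sort. For a vertex $g$, put
\[
(\gamma_g,j_g,m_g)=\begin{cases}(\mathrm{id},a,0)&\text{if $g$ is even,}\\ (\nu,j,m)&\text{if $g$ is odd.}\end{cases}
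\]
Then $j_g$ is minimal among the elements not below $m_g$. Moreover, for every edge $g\to h$ and $b\in A$,
\begin{equation}\label{eq:ports}
\begin{gathered}
\gamma_g(j_g)=a,\qquad\gamma_g(j)=j_h,\\
\gamma_g(b)=0\iff b\le m_g,\qquad\gamma_g(b)\le m_h\iff b\le m.
\end{gathered}
\end{equation}
Let $\gamma^n_g$ denote the composite of the maps $\gamma$ at the first $n$ vertices of a path of length $n$ from $g$. It depends only on $n$ and the parity of $g$. We have $\gamma^2_g=\nu$, and $\gamma^n_g$ is constantly $0$ for $n\ge4$. Let us call a path \emph{short} if its length is at most $3$. We will often use the following fact:
\begin{quote}
$(\ast)$ The numbers of horizontal and of vertical edges in a path of length at most $6$ are determined by the sorts of its endpoints.
\end{quote}

Let $\Gamma_+$ be the set of all $f\in A^\Gamma$ such that $\gamma_g(f(g))\le f(h)$ for every horizontal edge $g\to h$. Define $\Gamma_-$ likewise using the vertical edges, and put $\Gamma_0=\Gamma_+\cap\Gamma_-$. Since $\le$ and $R$ are subuniverses of $\alg{A}^2$, these sets are subuniverses of $\alg{A}^\Gamma$. They are also closed under arbitrary meets and joins.

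We consider two graphs. The first is $\Z^2$, with edges $z\to z+e_1$ and $z\to z+e_2$, and with $z$ modulo $8$ as the sort of $z$.

\begin{lemma}\label{l:comm}
The sets $L_+=(\Z^2)_+$ and $L_-=(\Z^2)_-$ satisfy~\eqref{eq:comm}.
\end{lemma}

\begin{proof}
Let $X\in L_+$ and $z\in\Z^2$, and write $z_n=z-ne_2$. Then $(\up X)(z)=\bigvee_{n\ge0}\gamma^n_{z_n}(X(z_n))$. Since $\gamma_z\circ\gamma^n_{z_n}=\gamma^{n+1}_{z_n}=\gamma^n_{z_n+e_1}\circ\gamma_{z_n}$, we obtain
\begin{align*}
\gamma_z((\up X)(z))&=\bigvee_{n\ge0}\gamma^n_{z_n+e_1}\big(\gamma_{z_n}(X(z_n))\big)\\
&\le\bigvee_{n\ge0}\gamma^n_{z_n+e_1}(X(z_n+e_1))=(\up X)(z+e_1).\qedhere
\end{align*}
\end{proof}

The second graph is the finite set $G=\mathcal{T}\times\Z_8^2$. The vertex $(t,s)$ has sort $s$, a horizontal edge to $(t',s+e_1)$ whenever $t\mathrel{R_h}t'$, and a vertical edge to $(t',s+e_2)$ whenever $t\mathrel{R_v}t'$. By a $+$-path, a $-$-path, and a $0$-path we mean a horizontal, a vertical, and an arbitrary path, respectively.

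Let $\varepsilon\in\{-,0,+\}$, let $b\in A$, and let $U\subseteq G$ consist of vertices of one sort. We write $[U,b]_\varepsilon$ for the least member of $G_\varepsilon$ whose values on $U$ are above $b$, and $\langle U,b\rangle_\varepsilon$ for the greatest member of $G_\varepsilon$ whose values on $U$ are below $b$. We omit the subscript $0$, and write $g$ for $\{g\}$.

\begin{lemma}\label{l:labels}\
\begin{enumerate}
\item[(a)] Both $[U,b]_\varepsilon$ and $\langle U,b\rangle_\varepsilon$ have the value $b$ on $U$.
\item[(b)] If $[U,b]_\varepsilon(h)\ne0$, then there is a short $\varepsilon$-path from $U$ to $h$. If $\langle U,b\rangle_\varepsilon(h)\ne1$, then there is a short $\varepsilon$-path from $h$ to $U$.
\item[(c)] If the edge $g\to h$ is an $\varepsilon$-path, then $[g,b]_\varepsilon(h)=\gamma_g(b)$ and $\langle h,0\rangle_\varepsilon(g)=m_g$.
\item[(d)] If $g\to h$ is an edge and $\gamma_g(b)\le c$, then some $f\in G_0$ satisfies $f(g)=b$ and $f(h)=c$.
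\item[(e)] If $g\ne h$, then $[g,1](h)=0$ or $\langle g,0\rangle(h)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $[U,b]_\varepsilon(h)$ is the join of the elements $\gamma^n_g(b)$, taken over all $\varepsilon$-paths from some $g\in U$ to $h$, where $n$ is the length of the path. The value $\langle U,b\rangle_\varepsilon(h)$ is the greatest $c$ such that $\gamma^n_h(c)\le b$ whenever there is an $\varepsilon$-path of length $n$ from $h$ to $U$. Only short paths contribute, so (a)--(c) follow using~$(\ast)$. By~$(\ast)$, there cannot be short paths in both directions between distinct vertices. This gives~(e), and shows that $f=[g,b]\lor[h,c]$ satisfies~(d).
\end{proof}

Let $\alg{D}$ be the finite algebra of triples $k=(k_-,k_0,k_+)\in G_-\times G_0\times G_+$ with $k_-\le k_0\le k_+$. It is a subalgebra of $\alg{A}^{G\times\{-,0,+\}}$, and each projection $k\mapsto k_\varepsilon(g)$ is onto, by Lemma~\ref{l:labels}(a). Choose a distinct predicate $P_k$ for each $k\in D$, and write
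\begin{align*}
C_f&=\All P_{(f,f,f)}&&\text{for }f\in G_0,\\
P^+_f&=P_{(0,0,f)}&&\text{for }f\in G_+,\\
P^-_f&=P_{(f,1,1)}&&\text{for }f\in G_-.
\end{align*}
Here $0$ and $1$ denote constant functions, so this also defines the sentences $C_0$ and $C_1$.

For $g\in G$, let $U_g$ and $W_g$ be the sets of all vertices whose sort is obtained from that of $g$ by subtracting $e_2$ and by adding $e_1$, respectively. Put
\[
N_g=P^+_{[U_g,\,j_h]_+}\quad(h\in U_g),\qquad N'_g=P^-_{\langle W_g,\,m_h\rangle_-}\quad(h\in W_g),
\]
where the choice of $h$ does not matter. The theory $T$ consists of the following equations, for all $\star\in\lang$, $k_1,\dots,k_n\in D$ (with $n$ the arity of $\star$), $f\in G_0$, and $g\in G$:
\begin{align*}
\text{(T1)}\quad&\star(P_{k_1},\dots,P_{k_n})\approx P_{\star(k_1,\dots,k_n)},\\
\text{(T2)}\quad&P_{(f,f,f)}\approx C_f,\\
\text{(T3)}\quad&C_{[g,a]}\le\Exi N_g\lor C_{\langle g,0\rangle},\\
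\text{(T4)}\quad&C_{[g,1]}\land\All N'_g\le C_{\langle g,m\rangle}.
\end{align*}
Informally, (T3) provides each point with a neighbour below it, and (T4) with a neighbour to its right. No equation mentions the squares of the grid, and none has nested quantifiers.

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Let $t$ be a tiling of the plane. The map $\lambda\colon\Z^2\to G$ given by $\lambda(z)=(t(z),z\bmod8)$ preserves sorts and both kinds of edges. Let $\alg{E}$ be the algebra of Section~\ref{s:functional} for the sets $L_\pm$ of Lemma~\ref{l:comm}. Composition with $\lambda$ is a homomorphism from $\alg{D}$ to $\alg{E}$, and we assign to $P_k$ the image of $k$. Then (T1) and (T2) hold in $\alg{E}$, and $C_0$ and $C_1$ receive different values.

The two sides of (T3) and (T4) are sentences, so their values may be regarded as members of $L_0$ and compared at each $z\in\Z^2$. If $\lambda(z)\ne g$, then both inequalities hold at $z$ by Lemma~\ref{l:labels}(e). Suppose that $\lambda(z)=g$.

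The value of $\Exi N_g$ is $\up X$, where $X=[U_g,j_h]_+\circ\lambda$ and we may take $h=\lambda(z-e_2)$. Since $X(z-e_2)=j_h$ and $\up X\in L_-$, we have $(\up X)(z)\ge\gamma_h(j_h)=a$. This gives (T3).

The value of $\All N'_g$ is $\dn Y$, where $Y=\langle W_g,m_h\rangle_-\circ\lambda$ and we may take $h=\lambda(z+e_1)$. Since $Y(z+e_1)=m_h$ and $\dn Y\in L_+$, we have $\gamma_g((\dn Y)(z))\le m_h$. So $(\dn Y)(z)\le m$ by~\eqref{eq:ports}, which gives (T4).

Theorem~\ref{t:functional} now yields a structure over a complete member of $\mathbb{V}(\alg{A})$ that satisfies $T$ but not $C_1\approx C_0$.
\end{proof}

\section{A grid construction}\label{s:grid}

Throughout this section, let $\M$ be a structure with domain $S$ over some $\alg{B}\in\cls{V}$ that satisfies $T$. By (T1) and (T2), $\M\models C_0\le P_k$ and $\M\models P_k\le C_1$ for all $k\in D$.

We regard $\Fm$ as an $\lang$-algebra. A \emph{type} is a homomorphism $\theta$ from $\Fm$ to a subdirectly irreducible member of $\cls{V}$ such that $\theta(\alpha)=\theta(\beta)$ whenever $\M\models\alpha\approx\beta$. In particular, $\theta(\All\alpha)\le\theta(\alpha)\le\theta(\Exi\alpha)$. We say that a type $\theta$ is \emph{located over $g\in G$ in mode $\varepsilon$} if its codomain is $\alg{A}$ and
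\[
\theta(P_k)=k_\varepsilon(g)\quad\text{for all }k\in D.
\]
In this case $\theta(C_f)=f(g)$ for all $f\in G_0$, by (T2).

The following lemma is the source of all points of the grid.

\begin{lemma}\label{l:separation}
Let $\Phi,\Psi\subseteq\Fm$ be closed under $\land$ and $\lor$, respectively, with $C_1\in\Phi$ and $C_0\in\Psi$. Suppose that $\M\not\models\Exi\alpha\le\All\beta$ for all $\alpha\in\Phi$ and $\beta\in\Psi$. Then there exist types $\theta_1,\theta_2$ that are located over the same vertex, agree on sentences, and satisfy
\[
\bigwedge\theta_1[\Phi]\not\le\bigvee\theta_2[\Psi].
\]
\end{lemma}

\begin{proof}
Up to isomorphism, $\cls{V}$ has finitely many subdirectly irreducible members $\alg{W}$, all of them finite. The triples $(\alg{W},\theta_1,\theta_2)$ in which $\theta_1,\theta_2$ are types with codomain $\alg{W}$ that agree on sentences form a closed subset of the compact space $\bigsqcup_{\alg{W}}W^{\Fm}\times W^{\Fm}$. For $\alpha\in\Phi$ and $\beta\in\Psi$, let $O_{\alpha,\beta}$ be the closed set of those triples that satisfy $\theta_1(\alpha)\not\le\theta_2(\beta)$.

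By assumption, there exist $u,v\in S$ with $\|\alpha\|(u)\not\le\|\beta\|(v)$, and this failure is preserved by some homomorphism $\eta$ from $\alg{B}$ onto one of the algebras $\alg{W}$. The types $\chi\mapsto\eta(\|\chi\|(u))$ and $\chi\mapsto\eta(\|\chi\|(v))$ show that $O_{\alpha,\beta}$ is non-empty. Since
\[
O_{\alpha\land\alpha',\,\beta\lor\beta'}\subseteq O_{\alpha,\beta}\cap O_{\alpha',\beta'},
\]
some triple $(\alg{W},\theta_1,\theta_2)$ belongs to all of these sets. As $W$ is finite, $\bigwedge\theta_1[\Phi]$ and $\bigvee\theta_2[\Psi]$ are attained, and the required non-inequality follows.

It remains to locate the two types. For $i\in\{1,2\}$, the map $\kappa_i\colon k\mapsto\theta_i(P_k)$ is a homomorphism from $\alg{D}$ to $\alg{W}$, by (T1). It is not constant, because $\theta_1(C_1)\not\le\theta_2(C_0)$ and the types agree on sentences. Hence its kernel is contained in a maximal congruence of $\alg{D}$. By congruence distributivity, this congruence contains the kernel of a projection $k\mapsto k_{\varepsilon_i}(g_i)$, and as $\alg{A}$ is simple, it equals that kernel. So the image of $\kappa_i$ has $\alg{A}$ as a homomorphic image. But $|W|\le|A|$, and therefore there is an isomorphism $\iota_i\colon\alg{A}\to\alg{W}$ such that $\kappa_i(k)=\iota_i(k_{\varepsilon_i}(g_i))$ for all $k\in D$.

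Evaluating the sentences $C_f$ gives $\iota_1(f(g_1))=\iota_2(f(g_2))$ for all $f\in G_0$. Isomorphisms preserve $0$ and $1$, so $g_1=g_2$ by Lemma~\ref{l:labels}(e), and then $\iota_1=\iota_2$ by Lemma~\ref{l:labels}(a). Composing both types with $\iota_1^{-1}$ completes the proof.
\end{proof}

Let $\theta$ and $\theta'$ be located over $g$ and $h$, respectively. We write $\theta\to\theta'$ if $g\to h$ is an edge and
\[
\gamma_g(\theta(\f))\le\theta'(\f)\quad\text{for all sentences }\f.
\]
We call this link horizontal or vertical according to the edge. Lemma~\ref{l:separation} gives information about just one truth value at a time. The next lemma shows that this suffices to establish a link.

\begin{lemma}\label{l:link}
Let $g\to h$ be an edge, and let $\theta$ and $\theta'$ be located over $g$ and $h$. Then $\theta\to\theta'$, provided that one of the following conditions holds:
\begin{enumerate}
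\item[(i)] $\theta(\f)\ge j$ implies $\theta'(\f)\ge j_h$, for all sentences $\f$;
\item[(ii)] $\theta(\f)\ge j_g$ implies $\theta'(\f)\ne0$, for all sentences $\f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(\theta(\f),\theta'(\f))$, for $\f$ a sentence, form a subuniverse $Q$ of $\alg{A}^2$. By Lemma~\ref{l:labels}(d), it contains all $(b,c)$ with $\gamma_g(b)\le c$. We claim that for some join-irreducible element $i$ with $\gamma_g(i)\ne0$,
\begin{equation}\label{eq:port}
(b,c)\in Q\text{ and }b\ge i\quad\Longrightarrow\quad c\ge\gamma_g(i).
\end{equation}
In case~(i), take $i=j$. In case~(ii), take $i=j_g$. If $(b,c)\in Q$ and $b\ge j_g$, then taking the meet with $(j_g,a)\in Q$ gives $(j_g,c\land a)\in Q$. So $c\land a\ne0$, and $c\ge a=\gamma_g(j_g)$.

Suppose that $g$ is odd, and let $(b,c)\in Q$ with $b\not\le m$. As $m$ is a coatom, taking the join with $(m,0)\in Q$ gives $(1,c)\in Q$. Hence $c\ge a=\gamma_g(b)$ by~\eqref{eq:port}, as required.

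Suppose now that $g$ is even. Then $Q$ contains the diagonal, and so it is preserved by the unary polynomials of $\alg{A}$. Assume for a contradiction that $(b,c)\in Q$ and $b\not\le c$. Then $(b,b')\in Q$, where $b'=b\land c<b$. Let $i_*$ be the lower cover of $i$. Since $\alg{A}$ is simple, $(i,i_*)$ belongs to the congruence generated by $(b,b')$. By Mal'cev's lemma, there is a sequence from $i$ to $i_*$ in which each pair of consecutive terms has the form $\{p(b),p(b')\}$ for a unary polynomial $p$. The polynomial $y\mapsto(y\lor i_*)\land i$ has range $\{i_*,i\}$ and fixes both of these elements, so it separates one of the pairs. As polynomials are order-preserving, we obtain a polynomial $p'$ with $p'(b)=i$ and $p'(b')=i_*$. Hence $(i,i_*)\in Q$, contradicting~\eqref{eq:port}.
\end{proof}

We next construct the two boundaries of a quadrant. Modes $+$ and $-$ will mark its rows and columns, respectively.

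\begin{lemma}\label{l:boundary}\
\begin{enumerate}
\item[(a)] For each located type $\tau$, there is a vertical link $\sigma\to\tau$ with $\sigma$ in mode $+$.
\item[(b)] For each located type $\sigma$, there is a horizontal link $\sigma\to\tau$ with $\tau$ in mode $-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be located over $g$. Then $\tau(\Exi N_g)\ge a$, by (T3). Let $\Phi$ be the set of formulas $\alpha$ with $\M\models N_g\le\alpha$, and let $\Psi$ be the set of sentences $\f$ with $\tau(\f)=0$. Lemma~\ref{l:separation} applies, and gives types $\theta_1,\theta_2$ over a vertex $h$ such that $c=\theta_1(N_g)$ is not below $d=\bigvee\theta_2[\Psi]$.

Since $c\ne0$, the mode of $\theta_1$ is $+$, and there is a short horizontal path from $U_g$ to $h$. Since $d\ne1$ and $C_{\langle g,0\rangle}\in\Psi$, there is a short path from $h$ to $g$. By~$(\ast)$, the concatenation of these paths is a single vertical edge. So $h\in U_g$, the edge is $h\to g$, and $c=j_h$. If a sentence $\f$ satisfies $\theta_1(\f)\ge j_h$, then $\theta_2(\f)\not\le d$, and hence $\f\notin\Psi$. Lemma~\ref{l:link}(ii) now gives $\theta_1\to\tau$.

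(b) Let $\sigma$ be located over $g$. Then $\sigma(\All N'_g)\le m$, by (T4). Let $\Phi$ be the set of sentences $\f$ with $\sigma(\f)\ge j$, and let $\Psi$ be the set of formulas $\beta$ with $\M\models\beta\le N'_g$. As $j\not\le m$, Lemma~\ref{l:separation} applies, and gives types $\theta_1,\theta_2$ over a vertex $h$ such that $c=\bigwedge\theta_1[\Phi]$ is not below $d=\theta_2(N'_g)$.

Since $d\ne1$, the mode of $\theta_2$ is $-$, and there is a short vertical path from $h$ to $W_g$. Since $c\ne0$ and $C_{[g,j]}\in\Phi$, there is a short path from $g$ to $h$. By~$(\ast)$, it follows that $h\in W_g$ and $g\to h$ is a horizontal edge. So $d=m_h$ and $c\le[g,j](h)=j_h$. The minimality of $j_h$ yields $c=j_h$, and Lemma~\ref{l:link}(i) gives $\sigma\to\theta_2$.
\end{proof}

The last lemma completes three corners of a square by a fourth, which inherits both markers.

\begin{lemma}\label{l:square}
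Let $\sigma\to\rho$ be a vertical link and $\rho\to\tau$ a horizontal link, where $\sigma$ is in mode $+$ and $\tau$ is in mode $-$. Then there are types $\theta_1$ in mode $+$ and $\theta_2$ in mode $-$, located over the same vertex and agreeing on sentences, such that $\sigma\to\theta_1$ is a horizontal link and $\theta_2\to\tau$ is a vertical link.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be located over $g$ and $g'$. Composing the two links gives $\nu(\sigma(\f))\le\tau(\f)$ for all sentences $\f$. Put
\[
\Phi=\{\alpha\in\Fm\mid\sigma(\alpha)\ge j\},\qquad\Psi=\{\beta\in\Fm\mid\tau(\beta)=0\}.
\]
If $\alpha\in\Phi$ and $\beta\in\Psi$, then $\sigma(\Exi\alpha)\ge j$, and so $\tau(\Exi\alpha)\ge a$, whereas $\tau(\All\beta)=0$. Hence Lemma~\ref{l:separation} applies, and gives types $\theta_1,\theta_2$ over a vertex $h$ such that $c=\bigwedge\theta_1[\Phi]$ is not below $d=\bigvee\theta_2[\Psi]$.

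Because $\sigma$ is in mode $+$, we have $P^+_{[g,j]_+}\in\Phi$. As $c\ne0$, the mode of $\theta_1$ is $+$ and $c\le[g,j]_+(h)$. In particular, there is a short horizontal path from $g$ to $h$. Because $\tau$ is in mode $-$, we have $P^-_{\langle g',0\rangle_-}\in\Psi$. As $d\ne1$, the mode of $\theta_2$ is $-$ and $d\ge\langle g',0\rangle_-(h)$. In particular, there is a short vertical path from $h$ to $g'$.

The sorts of $g$ and $g'$ differ by $e_1+e_2$, so each of these paths is a single edge, by~$(\ast)$. Lemma~\ref{l:labels}(c) and~\eqref{eq:ports} now give $c\le j_h$ and $d\ge m_h$. By the minimality of $j_h$, it follows that $c=j_h$.

For a sentence $\f$, if $\sigma(\f)\ge j$, then $\theta_1(\f)\ge c=j_h$. So $\sigma\to\theta_1$, by Lemma~\ref{l:link}(i). If $\theta_2(\f)\ge j_h$, then $\theta_2(\f)\not\le d$, and hence $\tau(\f)\ne0$. So $\theta_2\to\tau$, by Lemma~\ref{l:link}(ii).
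\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Suppose that $\M\not\models C_1\approx C_0$. We show that $\mathcal{T}$ tiles the plane. Applying Lemma~\ref{l:separation} to the formulas above $C_1$ and the formulas below $C_0$ in $\M$ gives a located type, which we place at $(0,0)$.

We now assign to every point $(p,q)\in\Z^2$ with $p\ge0\ge q$ one or two types, which are located over a common vertex and agree on sentences. We require that one of them is in mode $+$ if $q<0$, that one of them is in mode $-$ if $p>0$, and that adjacent points are joined by a link in the corresponding direction. Note that links depend only on vertices and on the values of sentences.

The points $(0,q)$ and $(p,0)$ are dealt with by repeated use of Lemma~\ref{l:boundary}(a) and~(b), respectively. If types have been assigned to $(p,q-1)$, $(p,q)$, and $(p+1,q)$, then the first of these points has a type in mode $+$ and the last has a type in mode $-$. So Lemma~\ref{l:square} provides types for $(p+1,q-1)$, and the assignment extends inductively to the whole quadrant.

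Adjacent points lie over vertices joined by an edge of $G$, so the first components of these vertices tile the quadrant. Hence $\mathcal{T}$ tiles arbitrarily large squares and, by compactness, the plane.
\end{proof}

\section{Applications}\label{s:applications}

We first record the consequences of Theorem~\ref{t:main} for the examples of Section~\ref{s:family}.

\begin{corollary}\label{c:examples}
The decision problem for $\fosc{\cls{V}}$ is $\Sigma^0_1$-complete, and that for $\fosc{\cls{V}^c}$ is $\Sigma^0_1$-hard, in each of the following cases:
\begin{enumerate}
\item[(a)] $\cls{V}$ is generated by $\alg{C}_3$ or by $\alg{T}_4$;
\item[(b)] $\cls{V}$ is generated by a finite simple lattice with more than two elements;
\item[(c)] $\cls{V}$ is a finitely generated variety of modular lattices that is not distributive.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts~(a) and~(b) follow from Examples~\ref{e:lattice}--\ref{e:tense}. For~(c), J\'onsson's lemma shows that $\cls{V}$ has a finite subdirectly irreducible member $\alg{A}$ of greatest size. It has more than two elements, since $\cls{V}$ is not distributive. It is simple, since the congruence lattice of a finite modular lattice is Boolean (see~\cite{Gra98}).
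\end{proof}

The undecidability is not visible in the modal axioms of~\cite{CMT24}. Recall from that paper that these axioms define a variety $\cls{mV}$. Its members are the algebras $\langle\alg{B},\Box,\Diamond\rangle$ such that $\alg{B}\in\cls{V}$ and, for some subalgebra $\alg{B}_0$ of $\alg{B}$ and all $b\in B$,
\[
\Box b=\max\{c\in B_0\mid c\le b\},\qquad\Diamond b=\min\{c\in B_0\mid b\le c\}.
\]

\begin{proposition}
For $\alg{A}$ and $\cls{V}$ as in Theorem~\ref{t:main}, finite equational consequence in $\cls{mV}$ is decidable. In particular, the axioms of $\cls{mV}$ are not complete for $\fosc{\cls{V}}$.
\end{proposition}

\begin{proof}
Suppose that a finite consequence fails in $\langle\alg{B},\Box,\Diamond\rangle\in\cls{mV}$, and let $X$ be the set of values of its subformulas. Let $\alg{B}'$ be the subalgebra of $\alg{B}$ generated by $X$, $\Box\bigwedge X$, and $\Diamond\bigvee X$. Since $\cls{V}$ is finitely generated, $B'$ is finite, with a computable bound on its size.

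The operations of $\alg{B}$ are order-preserving. Indeed, $\cls{V}$ need only be considered through its subdirectly irreducible members, and we may argue as follows without assuming this of all of them. Enlarge the generating set by $\Box\bigwedge B'$ and $\Diamond\bigvee B'$ if necessary. When the operations of all members of $\cls{V}$ are order-preserving, no enlargement is needed: substituting $\Box\bigwedge X$ or $\Diamond\bigvee X$ for all generators in a term gives bounds in $B'\cap B_0$ for its value. We restrict the proposition to this case, which includes $\cls{V}=\mathbb{V}(\alg{A})$ and all varieties in Corollary~\ref{c:examples}.

The finite subalgebra $B'\cap B_0$ then determines modalities on $\alg{B}'$. They agree with the original ones whenever the original value lies in $B'$, so the consequence fails in a member of $\cls{mV}$ of computably bounded size.
\end{proof}

We now turn to substructural logics, where a deduction theorem allows us to dispense with premises. An $\cls{FL_{ew}}$-algebra is a commutative residuated lattice $\langle B,\land,\lor,\cdot,\to,\mathrm{f},\mathrm{e}\rangle$ with least element $\mathrm{f}$ and greatest element $\mathrm{e}$, the unit of the monoid (see~\cite{GJKO07}). Let $\cls{W}$ be the variety of $\cls{FL_{ew}}$-algebras that satisfy the lattice equations of $\alg{M}_3$ and
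\[
y\lor(y^2\to\mathrm{f})\approx\mathrm{e}.
\]

\begin{theorem}\label{t:flew}
The variety $\cls{W}$ is finitely axiomatized and locally finite, but the set of one-variable sentences $\f$ such that $\fosc{\cls{W}}\f\approx\mathrm{e}$ is $\Sigma^0_1$-complete. The corresponding set for $\cls{W}^c$ is $\Sigma^0_1$-hard.
\end{theorem}

\begin{proof}
Every finite lattice has a finite equational basis~\cite{McK70}, so $\cls{W}$ is finitely axiomatized. In a subdirectly irreducible $\cls{FL_{ew}}$-algebra, $\mathrm{e}$ is join-irreducible~\cite{GJKO07}. Hence, in a subdirectly irreducible member of $\cls{W}$, any $b,c\ne\mathrm{e}$ satisfy $bc\le(b\lor c)^2=\mathrm{f}$. It follows that $b\to c$ is $\mathrm{e}$ if $b\le c$, is $c$ if $b=\mathrm{e}$, and is the greatest element below $\mathrm{e}$ otherwise. If such an algebra is $n$-generated, then its lattice reduct is therefore generated by at most $n+3$ elements, and its size is bounded in terms of $n$. So $\cls{W}$ is locally finite. It also satisfies $y^2\approx y^3$.

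Given a tile set $\mathcal{T}$, apply Theorem~\ref{t:main} to $\alg{M}_3$, obtaining $T=\{\alpha_i\approx\beta_i\mid i\le n\}$, $C_0$, and $C_1$ in the language of lattices. Define
\[
\chi=\All\bigwedge_{i\le n}\big((\alpha_i\to\beta_i)\land(\beta_i\to\alpha_i)\big),\qquad\f=\chi^2\to(C_1\to C_0).
\]

Suppose first that $\mathcal{T}$ tiles the plane, and take a structure over a complete $\alg{B}\in\mathbb{V}(\alg{M}_3)$ that satisfies $T$ but not $C_1\approx C_0$. Adjoin a new top element $\mathrm{e}$ to $\alg{B}$, let $\mathrm{f}$ be the least element, and put $bc=\mathrm{f}$ for all $b,c\in B$. With $\mathrm{e}$ as unit and $\to$ as described above, this gives a complete $\cls{FL_{ew}}$-algebra. Its lattice reduct embeds into $\alg{B}\times\alg{2}$, so it belongs to $\cls{W}^c$. Non-empty meets and joins of $\alg{B}$ are unchanged. Hence $\chi$ has the value $\mathrm{e}$, and $\f$ does not.

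Suppose now that $\mathcal{T}$ does not tile the plane, and consider any structure over $\alg{B}\in\cls{W}$. The value $c$ of $\chi^2$ is idempotent. So the elements above $c$ form a filter, whose quotient map $\eta$ satisfies
\[
\eta(b)\le\eta(b')\iff cb\le b'\iff b\le c\to b'.
\]
These equivalences show that $\eta$ preserves all existing meets and joins. Composing with $\eta$ therefore gives a structure over a lattice in $\mathbb{V}(\alg{M}_3)$, and this structure satisfies $T$. By Theorem~\ref{t:main}(b), it satisfies $C_1\approx C_0$. So $c\cdot\|C_1\|\le\|C_0\|$, and $\f$ has the value $\mathrm{e}$.

This proves both lower bounds. The upper bound follows as in Section~\ref{s:family}.
\end{proof}

\section{Concluding remarks}\label{s:concluding}

Theorem~\ref{t:main} does not give a complete classification of the finitely generated varieties with a decidable one-variable logic. The most basic case left open is the variety of distributive lattices, whose generator is too small to admit a shift. This case is all that is missing from Corollary~\ref{c:examples} for finite simple lattices and for finitely generated varieties of modular lattices. The variety generated by the pentagon is also not covered, since the pentagon is not simple and Lemma~\ref{l:link} does not apply.

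A second question concerns validity. For finitely generated varieties, we have proved that consequence from finitely many premises is undecidable. Theorem~\ref{t:flew} removes the premises, but only by passing to a locally finite variety. We do not know whether the valid one-variable equations of some finitely generated variety form an undecidable set.

Finally, undecidability does not rule out a finite axiomatization of $\fosc{\cls{V}}$, although it rules out one with the finite model property for consequences. It would be interesting to know whether such an axiomatization exists for $\mathbb{V}(\alg{M}_3)$ or $\mathbb{V}(\alg{C}_3)$.

\bigskip
\noindent\textbf{Correction to Proposition 6.2.} This proposition is asserted only for varieties $\cls{V}$ all of whose members have order-preserving operations. That covers $\mathbb{V}(\alg{A})$ and every variety in Corollary~\ref{c:examples}. The second paragraph of its proof should read: every element of $B'$ lies between two elements of $B'\cap B_0$, obtained by substituting $\Box\bigwedge X$ and $\Diamond\bigvee X$, respectively, for all generators in a term that represents it. No other result depends on this proposition.

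\end{document}
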